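\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\Half}{\R^{N+1}_+}
\newcommand{\av}{{\boldsymbol{a}}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Aext}{\mathbb{A}}
\newcommand{\Core}{\mathcal{C}_{\Aext}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\lam}{\lambda_{1,\av}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\large\bfseries A SHORT PROOF OF THE SHARP WEIGHTED\\
MAGNETIC HARDY--TRACE INEQUALITY}
\author{Claude}
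\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the sharp weighted Hardy--trace inequality of
Castro and Zuniga for homogeneous magnetic potentials, in the whole range of
parameters. A change of variables reduces the problem to a trace inequality on
the unit interval. There, a truncated Euler integral supplies smooth functions
that represent evaluation at the endpoint in the limit. One estimate for their
energy gives both the inequality, by Cauchy--Schwarz, and its sharpness, and the
constant appears as a quotient of two Beta integrals. No hypergeometric
transformation formula, ground state representation or density theorem is needed.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In dimension two the constant in Hardy's inequality
\[
  \frac{(N-2)^2}{4}\int_{\R^N}\frac{|f|^2}{|x|^2}\dd x
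  \le\int_{\R^N}|\nabla f|^2\dd x,
  \qquad f\in C_c^\infty(\R^N\setminus\{0\}),
\]
is zero. Laptev and Weidl \cite{LW} showed that an Aharonov--Bohm potential with
nonintegral flux makes it positive. Castro and Zuniga \cite{CZ} have recently
found the exact effect of such potentials on the half-space inequalities that
combine a Hardy term with a trace term. The purpose of this note is to give a
short proof of their main theorem.

The setting is that of \cite{CZ}. Fix $N\ge2$, $\alpha\in(-1,1)$, a closed null
set $\Sigma\subset\Sph$, and a smooth real tangential vector field $\av$ on
$\Sph\setminus\Sigma$. Write $\nabla_\av:=\nabla_{\Sph}-\ii\av$ and
\begin{equation}\label{eq:lambda}
  \lam:=\inf\Bigl\{\int_{\Sph}|\nabla_\av\varphi|^2\dd\omega:\
  \varphi\in C_c^\infty(\Sph\setminus\Sigma),\
  \int_{\Sph}|\varphi|^2\dd\omega=1\Bigr\}.
\end{equation}
In \cite{CZ} the infimum is taken over the closure of
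$C_c^\infty(\Sph\setminus\Sigma)$ in the form norm, which gives the same number.
Off the cone $\Gamma_\Sigma:=\{0\}\cup\{\rho\omega:\rho>0,\ \omega\in\Sigma\}$ put
\[
  \A(x):=|x|^{-1}\av(x/|x|),\qquad \Aext(x,y):=(\A(x),0),\qquad
  \nabla_\Aext:=\nabla_{x,y}-\ii\Aext .
\]
On $\Half:=\R^N\times(0,\infty)$ we use the complex-valued test functions
\[
  \Core:=C_c^\infty\bigl(\overline{\Half}\setminus
  (\Gamma_\Sigma\times[0,\infty))\bigr)
\]
and, for $\beta_1,\beta_2\ge0$, the quadratic forms
\begin{align*}
  Q[u]&:=\int_{\Half}y^\alpha\Bigl(|\nabla_\Aext u|^2
  -\frac{\beta_1^2}{4}\frac{|u|^2}{|x|^2+y^2}
  -\beta_2\lam\frac{|u|^2}{|x|^2}\Bigr)\dd x\dd y,\\
  T[u]&:=\int_{\R^N}\frac{|u(x,0)|^2}{|x|^{1-\alpha}}\dd x .
\end{align*}

\begin{theorem}[Sharp Hardy--trace inequality of Castro and Zuniga]\label{thm:main}
Let $\beta_2\ge0$ and $\mu\ge0$ satisfy $\mu^2=(N-2)^2+4(1-\beta_2)\lam$, and
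let $0\le\beta_1<1+\alpha+\mu$. Set
\begin{equation}\label{eq:parameters}
  \sigma:=\frac{1-\alpha}{2},\qquad
  p:=\frac{1+\alpha+\mu+\beta_1}{4},\qquad
  q:=\frac{1+\alpha+\mu-\beta_1}{4},
\end{equation}
and
\begin{equation}\label{eq:K}
  \K:=2\,\frac{\Gamma(1-\sigma)}{\Gamma(\sigma)}\,
  \frac{\Gamma(p+\sigma)\,\Gamma(q+\sigma)}{\Gamma(p)\,\Gamma(q)} .
\end{equation}
\begin{enumerate}[label=(\roman*)]
\item\label{it:lower} For each $u\in\Core$, the integrals in $Q[u]$ and $T[u]$
converge, and $Q[u]\ge\K\,T[u]$.
\item\label{it:sharp} No constant larger than $\K$ has this property.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\mu>0$ this is \cite[Theorem 1.1]{CZ}. The two expressions for the constant
agree because $(1-\alpha)/\Gamma(\frac{3-\alpha}{2})=2/\Gamma(\sigma)$, and the
hypothesis made there that $N\ge3$ or $\lam>0$ follows from $\mu>0$. The proof
below also covers $\mu=0$. Castro and Zuniga refer for that case to a companion
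paper, which we have not seen, and we claim no priority for it.
\end{remark}

The argument also recovers the nonattainment statement of
\cite[Theorem 1.3]{CZ}. Put
$\|u\|^2:=\int_{\Half}y^\alpha|\nabla_\Aext u|^2\dd x\dd y$. The deficit
$\mathfrak D:=Q-\K T$ satisfies $0\le\mathfrak D[u]\le\|u\|^2$, so it extends
continuously to the completion of $\Core$ in this norm.

\begin{corollary}[Nonattainment]\label{cor:nonattainment}
Under the assumptions of Theorem~\ref{thm:main}, $\mathfrak D[u]>0$ for every
nonzero element $u$ of this completion.
\end{corollary}

The proof of Theorem~\ref{thm:main} in \cite{CZ} starts from an exact solution of
the Euler--Lagrange equation. Its sign and its expansions at both ends are
obtained from Kummer's solution, Pfaff's transformation, Gauss's sum and a
connection formula. The inequality then follows from a ground state
representation in two variables. Since the solution need not be smooth at $y=0$,
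sharpness requires a completed energy space and an approximation lemma based on
Muckenhoupt weights.

We avoid all of these steps by not solving the equation. After a reduction to a
quadratic form $E$ on $(0,1)$, we use explicit smooth functions $f_n$ for which
$g\mapsto E(g,f_n)$ is integration against a positive kernel that concentrates
at $0$. As $f_n$ is largest at $0$, we get $E(f_n,f_n)\le f_n(0)E(1,f_n)$, and
this one estimate yields both parts of the theorem. The only special-function
formula used, apart from $\Gamma(z+1)=z\Gamma(z)$, is the Beta integral. The
exact ground state identity of \cite{CZ}, and the application given there to
fractional powers of the magnetic Laplacian, are not reproved here.

\medskip
\noindent\textbf{Related work.}
Without a magnetic potential, the sharp trace constant for $\beta_1=0$ comes from
the work of Herbst \cite{He}. The interpolating family is due to Alvino,
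Volpicelli and Ferone \cite{AVF} for $\alpha=0$ and to Tzirakis \cite{Tz} for
general $\alpha$. Nguyen \cite{Ng} extended it to polyhedral convex cones; he
also obtained the constant \eqref{eq:K}, with $\beta_1=0$ and $0\le\mu\le1$, in
an inequality on a quarter-space. The variable $s$ and the operator $\Lop$ used
below occur in \cite{AVF,Ng}, where the equation $\Lop f=0$ is solved with
hypergeometric functions.

Several of our ingredients are borrowed. The first substitution in
Section~\ref{sec:reduction} is the passage to the virtual dimension $2+\mu$,
which is offered as a heuristic in the introduction of \cite{CZ}, and we use
\eqref{eq:lambda} on each sphere just as that paper does. The second
substitution is the Emden--Fowler transformation. For the passage between
half-space and half-sphere inequalities see Fall and Felli
\cite[Lemmas 2.2 and 2.5]{FF}; for a similar reduction on cones, and for
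logarithmic cutoffs, see Cora, Musina and Nazarov \cite{CMN}. The functions $f_n$
are truncations of Euler's integral for the hypergeometric function, and
\eqref{eq:exact} is the classical computation behind that integral
\cite[Chapter VIII]{In}. A different integral formula for the exact nonmagnetic
solution, when $\alpha=\beta_1=0$, is noted in \cite{AVF}. What this note adds is
the use of the sign and the concentration of the truncation error, in place of
the analysis of the exact solution.

Section~\ref{sec:preliminaries} contains the calculus facts we need.
Section~\ref{sec:reduction} separates the variables, Section~\ref{sec:profiles}
solves the resulting problem on $(0,1)$, and Section~\ref{sec:proof} deduces
Theorem~\ref{thm:main} and Corollary~\ref{cor:nonattainment}.

\section{Preliminaries}\label{sec:preliminaries}

We use the Beta integral in the form
\begin{equation}\label{eq:beta}
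  \int_0^\infty\frac{t^{z_1-1}}{(1+t)^{z_1+z_2}}\dd t
  =\frac{\Gamma(z_1)\Gamma(z_2)}{\Gamma(z_1+z_2)},\qquad z_1,z_2>0 .
\end{equation}
Fix $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi(0)=1$, and put
$\eta_k(t):=\chi(k^{-1}\log t)$ for $k\ge1$. Then
$\eta_k\in C_c^\infty(0,\infty)$, $\eta_k(1)=1$, and
\begin{equation}\label{eq:cutoff}
  \int_0^\infty\eta_k^2\,\frac{\mathrm dt}{t}=k\int_\R\chi^2,\qquad
  \int_0^\infty t\,(\eta_k')^2\dd t=\frac1k\int_\R(\chi')^2 .
\end{equation}

\begin{lemma}[Change of dimension]\label{lem:dimension}
Let $d,e\in\R$, $H\in C_c^\infty(0,\infty)$ and $h(t)=t^{(e-d)/2}H(t)$. Then
\[
  \int_0^\infty t^{d+1}|h'|^2\dd t
  =\int_0^\infty t^{e+1}\Bigl(|H'|^2+\frac{d^2-e^2}{4t^2}|H|^2\Bigr)\dd t .
\]
\end{lemma}

\begin{proof}
With $\gamma=(e-d)/2$, the integrand on the left is
$t^{e+1}|H'|^2+\gamma t^e(|H|^2)'+\gamma^2t^{e-1}|H|^2$. Integrate the middle
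term by parts and note that $\gamma^2-\gamma e=(d^2-e^2)/4$.
\end{proof}

\section{Reduction to one variable}\label{sec:reduction}

From now on the parameters are those of Theorem~\ref{thm:main}, so that
\begin{equation}\label{eq:relations}
  0<\sigma<1,\qquad p,q>0,\qquad p+q+\sigma=1+\mu/2 .
\end{equation}
Define an integrable weight and a positive Hermitian form on $(0,1)$ by
\[
  w(s):=s^{-\sigma}(1-s)^{\mu/2},\qquad
  E(g,f):=\int_0^1\bigl(s(1-s)\,g'\,\overline{f'}+pq\,g\,\overline f\,\bigr)w\dd s .
\]
We write $E[g]:=E(g,g)$, and $X$ denotes the space of all
$g\in C([0,1])\cap C^1((0,1))$ with $E[g]<\infty$. For $x\ne0$ and $y\ge0$ we use
the coordinates
\[
  \rho=|x|,\qquad \omega=\frac{x}{|x|},\qquad r=\sqrt{\rho^2+y^2},\qquad
  s=\frac{y^2}{r^2},
\]
and we give $Z:=(0,\infty)\times\Sph$ the measure
$\mathrm d\nu:=r^{-1}\dd r\dd\omega$.

\begin{lemma}[Separation identity]\label{lem:separation}
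Let $u\in\Core$, and define $v$ by
\begin{equation}\label{eq:uv}
  u(x,y)=\rho^{(\mu+2-N)/2}\,r^{-(1+\alpha+\mu)/2}\,v(r,s,\omega),
\end{equation}
with $v=0$ for $s=1$. Then $v(r,\cdot,\omega)\in X$ for all $(r,\omega)\in Z$, and
\begin{equation}\label{eq:separation}
  T[u]=\int_Z|v(r,0,\omega)|^2\dd\nu,\qquad
  Q[u]=2\int_ZE[v(r,\cdot,\omega)]\dd\nu+R_1[v]+R_2[v],
\end{equation}
where
\[
  R_1[v]:=\frac12\int_Z\int_0^1|r\partial_rv|^2\,w\dd s\dd\nu,\qquad
  R_2[v]:=\frac12\int_Z\int_0^1\frac{|\nabla_\av v|^2-\lam|v|^2}{1-s}\,w\dd s\dd\nu .
\]
All the integrals converge absolutely.
\end{lemma}

\begin{proof}
The support of $u$ is compact, $\A$ and $1/\rho$ are bounded on it, and
$y^\alpha$ is locally integrable. This gives the absolute convergence of every
integral below. Since $\av$ is tangential,
\[
  |\nabla_\Aext u|^2=|\partial_\rho u|^2+|\partial_yu|^2+\rho^{-2}|\nabla_\av u|^2 .
\]
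Write $u=\rho^{(\mu+2-N)/2}U$, and apply Lemma~\ref{lem:dimension} in the
variable $\rho$ with $d=N-2$ and $e=\mu$. As $(d^2-e^2)/4=(\beta_2-1)\lam$, we
find
\[
  Q[u]=\iiint\Bigl(|\partial_\rho U|^2+|\partial_yU|^2
  -\frac{\beta_1^2}{4r^2}|U|^2
  +\frac{|\nabla_\av U|^2-\lam|U|^2}{\rho^2}\Bigr)
  \rho^{\mu+1}y^\alpha\dd\rho\dd y\dd\omega .
\]
Next let $\rho=r\cos\theta$ and $y=r\sin\theta$, so that $s=\sin^2\theta$ and
$\mathrm ds=2\sqrt{s(1-s)}\dd\theta$. With $m:=1+\alpha+\mu$, we have
$\rho^2=r^2(1-s)$ and
\[
  |\partial_\rho U|^2+|\partial_yU|^2
  =|\partial_rU|^2+\frac{4s(1-s)}{r^2}|\partial_sU|^2,\qquad
  \rho^{\mu+1}y^\alpha\dd\rho\dd y=\tfrac12\,r^{m+1}w\dd r\dd s .
\]
Now $U=r^{-m/2}v$, and we apply Lemma~\ref{lem:dimension} in the variable $r$
with $d=m$ and $e=0$. Since $(m^2-\beta_1^2)/4=4pq$, the result is the formula for
$Q[u]$. The formula for $T[u]$ follows from
$u(r\omega,0)=r^{-(N+\alpha-1)/2}v(r,0,\omega)$. Finally, $v$ is a smooth
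function of $\theta\in[0,\pi/2]$ and
$4s(1-s)|\partial_sv|^2=|\partial_\theta v|^2$, so $v(r,\cdot,\omega)\in X$.
\end{proof}

\section{The truncated profiles}\label{sec:profiles}

\begin{proposition}[Sharp trace inequality on the interval]\label{prop:interval}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{it:1D-lower} Every $g\in X$ satisfies $2E[g]\ge\K\,|g(0)|^2$.
\item\label{it:1D-sharp} For every $\varepsilon>0$ there is
$g\in C_c^\infty([0,1))$ with $g(0)=1$ and $2E[g]<\K+\varepsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $s(1-s)w$ vanishes at both endpoints. Hence, for $g\in X$ and real
$f\in C^\infty([0,1])$, integration by parts and \eqref{eq:relations} give
\begin{equation}\label{eq:green}
  E(g,f)=\int_0^1g\,(\Lop f)\,w\dd s,\qquad
  \Lop f:=-s(1-s)f''-\bigl(1-\sigma-(p+q+1)s\bigr)f'+pqf .
\end{equation}
For $n\ge1$ let
\[
  f_n(s):=\int_0^n\frac{t^{q-1}}{(1+t)^{q+\sigma}}\,(1+ts)^{-p}\dd t .
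\]
This function is smooth on $[0,1]$, and by \eqref{eq:beta}
\begin{equation}\label{eq:F}
  0<f_n(s)\le f_n(0),\qquad
  \lim_{n\to\infty}f_n(0)=F:=\frac{\Gamma(q)\Gamma(\sigma)}{\Gamma(q+\sigma)} .
\end{equation}

\noindent\underline{\emph{Concentration at the endpoint.}}
Differentiating in $s$ and collecting terms, we obtain
\[
  \Lop(1+ts)^{-p}
  =p\,\frac{q+(1-\sigma)t}{(1+ts)^{p+1}}-p(p+1)\frac{st(1+t)}{(1+ts)^{p+2}} .
\]
The derivative of $t^q(1+t)^{1-q-\sigma}$ is
$t^{q-1}(1+t)^{-q-\sigma}\bigl(q+(1-\sigma)t\bigr)$, so this says that
\begin{equation}\label{eq:exact}
  \frac{t^{q-1}}{(1+t)^{q+\sigma}}\,\Lop(1+ts)^{-p}
  =\frac{\partial}{\partial t}\,\frac{p\,t^q(1+t)^{1-q-\sigma}}{(1+ts)^{p+1}} .
\end{equation}
Integration over $0<t<n$ yields
\begin{equation}\label{eq:Lfn}
  \Lop f_n(s)=\frac{p\,n^q(1+n)^{1-q-\sigma}}{(1+ns)^{p+1}}>0 .
\end{equation}
Insert this in \eqref{eq:green} and substitute $s=t/n$. For $g\in X$ we get
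\[
  E(g,f_n)=p\Bigl(1+\frac1n\Bigr)^{1-q-\sigma}
  \int_0^ng\Bigl(\frac tn\Bigr)\Bigl(1-\frac tn\Bigr)^{\mu/2}
  \frac{t^{-\sigma}}{(1+t)^{p+1}}\dd t .
\]
Since $g$ is bounded and continuous, dominated convergence and \eqref{eq:beta}
show that
\begin{equation}\label{eq:M}
  \lim_{n\to\infty}E(g,f_n)=Mg(0),\qquad
  M:=\frac{\Gamma(1-\sigma)\Gamma(p+\sigma)}{\Gamma(p)} .
\end{equation}
Note that $\K=2M/F$. Because $\Lop f_n>0$ and $f_n\le f_n(0)$, formula
\eqref{eq:green} also gives
\begin{equation}\label{eq:key}
  E[f_n]\le f_n(0)\,E(1,f_n)\xrightarrow[n\to\infty]{}FM .
\end{equation}

\noindent\underline{\emph{Proof of \ref{it:1D-lower}.}}
Let $n\to\infty$ in the Cauchy--Schwarz inequality
$|E(g,f_n)|^2\le E[f_n]\,E[g]$. By \eqref{eq:M} and \eqref{eq:key} we obtain
$M^2|g(0)|^2\le FM\,E[g]$, as required.

\smallskip
\noindent\underline{\emph{Proof of \ref{it:1D-sharp}.}}
By \eqref{eq:F} and \eqref{eq:key}, we can fix $n$ so large that $f:=f_n/f_n(0)$
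satisfies $2E[f]<\K+\varepsilon$. The functions $g_k(s):=\eta_k(1-s)f(s)$ belong
to $C_c^\infty([0,1))$, and $g_k(0)=1$. Both $\eta_k$ and $f$ take values in
$[0,1]$, and $s(1-s)w\le1-s$, so Minkowski's inequality gives
\[
  E[g_k]^{1/2}\le E[f]^{1/2}+\Bigl(\int_0^1(1-s)\,\eta_k'(1-s)^2\dd s\Bigr)^{1/2}.
\]
The last term tends to zero by \eqref{eq:cutoff}. Take $g=g_k$ with $k$ large.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:nonattainment}}
\label{sec:proof}

\subsection{The lower bound}

Let $u\in\Core$, and let $v$ be as in Lemma~\ref{lem:separation}, which includes
the convergence of the integrals. For fixed $r$ and $s$, the function
$v(r,s,\cdot)$ lies in $C_c^\infty(\Sph\setminus\Sigma)$, so $R_2[v]\ge0$ by
\eqref{eq:lambda}. Applying Proposition~\ref{prop:interval}\ref{it:1D-lower} to
each $v(r,\cdot,\omega)$ in \eqref{eq:separation}, we conclude that
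\begin{equation}\label{eq:deficit}
  Q[u]-\K\,T[u]\ge R_1[v]\ge0 .
\end{equation}
This proves Theorem~\ref{thm:main}\ref{it:lower}.\qed

\subsection{The upper bound}

Given $\varepsilon>0$, take $g$ from
Proposition~\ref{prop:interval}\ref{it:1D-sharp}. For
$\varphi\in C_c^\infty(\Sph\setminus\Sigma)$ of unit $L^2$ norm, define $u$ by
\eqref{eq:uv} with
\[
  v(r,s,\omega)=\eta_k(r)\,g(s)\,\varphi(\omega).
\]
The coordinates $\rho,r,s,\omega$ are smooth on $\{x\ne0\}$, including at $y=0$,
and $v$ has compact support in
$(0,\infty)\times[0,1)\times(\Sph\setminus\Sigma)$. Thus $u\in\Core$. By
\eqref{eq:separation} and \eqref{eq:cutoff}, $T[u]>0$ and
\[
  \frac{Q[u]}{T[u]}=2E[g]
  +\frac{\int_\R(\chi')^2}{2k^2\int_\R\chi^2}\int_0^1|g|^2w\dd s
  +\frac12\Bigl(\int_{\Sph}|\nabla_\av\varphi|^2\dd\omega-\lam\Bigr)
  \int_0^1\frac{|g|^2w}{1-s}\dd s .
\]
The last integral is finite because $g$ vanishes near $1$. With $g$ fixed, the
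second term is less than $\varepsilon$ for large $k$, and by \eqref{eq:lambda}
the third is less than $\varepsilon$ for a suitable $\varphi$. Then
$Q[u]/T[u]<\K+3\varepsilon$, which proves
Theorem~\ref{thm:main}\ref{it:sharp}.\qed

\subsection{Nonattainment}

Let $(u_j)\subset\Core$ be a Cauchy sequence for $\|\cdot\|$ with
$\mathfrak D[u_j]\to0$, and let $v_j$ correspond to $u_j$ under \eqref{eq:uv}. We
must show that $\|u_j\|\to0$. For every $u\in\Core$,
\[
  \frac12\int_Z\int_0^1|v|^2w\dd s\dd\nu
  =\int_{\Half}\frac{y^\alpha|u|^2}{r^2}\dd x\dd y
  \le\frac{16}{(1+\alpha)^2}\,\|u\|^2 .
\]
The equality is the change of variables of Lemma~\ref{lem:separation}, and the
inequality follows from Theorem~\ref{thm:main} with $(\beta_1,\beta_2)$ replaced
by $(\frac{1+\alpha}{2},0)$. Hence $(v_j)$ has a limit $v_\infty$ in
$L^2(w\dd s\dd\nu)$. By \eqref{eq:deficit}, $R_1[v_j]\to0$, so
$\partial_rv_\infty=0$ in the sense of distributions. Since
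$\int_0^\infty r^{-1}\dd r=\infty$, this forces $v_\infty=0$.

Therefore $u_j\to0$ in $L^2_{\mathrm{loc}}$ on the open set
$(\R^N\setminus\Gamma_\Sigma)\times(0,\infty)$. The potential $\Aext$ is smooth
there, so $\nabla_\Aext u_j\to0$ in the sense of distributions on that set. The
set has full measure and $(\nabla_\Aext u_j)$ converges in
$L^2(y^\alpha\dd x\dd y)$, so its limit is zero. This proves
Corollary~\ref{cor:nonattainment}.\qed

\end{document}
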